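\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\har}{HC^{\rm ar}}
\newcommand{\harj}{HC^{{\rm ar},(j)}}
\newcommand{\Det}{{\det}_\infty\big(\tfrac1{2\pi}(s-\Theta)\big)}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\begin{document}

\title[Cyclic homology and Serre's local factors]{Cyclic homology, Hodge types and Serre's local factors:\\ a short proof of the Connes--Consani formula}
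\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Connes and Consani which expresses the archimedean local factors of a smooth projective variety as regularized determinants on archimedean cyclic homology. The operator $\Theta$ is diagonalized directly on the Hodge decomposition, without Weil restriction, Deligne cohomology or Beilinson's formula for the orders of the poles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Serre}, J.-P. Serre attached products of Gamma functions $L_\nu(H^w(X),s)$ to a smooth projective variety $X$ over a number field $K$ and an archimedean place $\nu$. C. Deninger \cite{Den} wrote these factors as regularized determinants on spaces built from the Hodge structure, and C. Consani \cite{Consani} obtained such spaces from a complex of differential forms. Building on the work of C. Weibel \cite{W1,W2}, A. Connes and C. Consani \cite{CC} then found a suitable space within cyclic theory. Their \emph{archimedean cyclic homology} $\har_*(X_\nu)$ of $X_\nu=X\times_KK_\nu$ is a graded real vector space, whose definition is recalled in Section \ref{sectar}. It carries $\lambda$-operations $\Lambda(k)$, and hence an operator $\Theta$ with $k^\Theta=k^{-n}\Lambda(k)$ in degree $n$. The purpose of this paper is to give a simpler proof of their theorem.

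\begin{thm}[Connes--Consani]\label{MT}
For every smooth projective variety $X$ of dimension $d$ over a number field $K$, and every archimedean place $\nu$ of $K$,
\begin{equation}\label{main}
\prod_{w=0}^{2d}L_\nu(H^w(X),s)^{(-1)^{w+1}}
=\frac{\Det|_{\har_{\rm even}(X_\nu)}}{\Det|_{\har_{\rm odd}(X_\nu)}}
\end{equation}
as meromorphic functions of $s$. Here $\har_{\rm even}$ and $\har_{\rm odd}$ are the sums of the $\har_n$ over the even, respectively odd, integers $n\geq0$.
\end{thm}

To spell out the left-hand side, choose an embedding $K\to\C$ defining $\nu$ and put
\[
Y=X\times_K\C,\qquad M=Y(\C),\qquad H^w=H^w(M,\C),\qquad H^w_\R=H^w(M,\R).
\]
Let $H^w=\bigoplus_{p+q=w}H^{p,q}$ be the Hodge decomposition and $h^{p,q}=\dim_\C H^{p,q}$. If $\nu$ is real, complex conjugation of points $\sigma:M\to M$ induces a $\C$-linear involution $F_\infty=\sigma^*$ which exchanges $H^{p,q}$ and $H^{q,p}$. In that case $h^{p,\pm}$ denotes the multiplicity of the eigenvalue $\pm(-1)^p$ of $F_\infty$ on $H^{p,p}$. With all products taken over $p+q=w$, one defines
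\begin{equation}\label{serre}
L_\nu(H^w(X),s)=
\begin{cases}
\displaystyle\prod_{p,q}\Gamma_\C(s-\min(p,q))^{h^{p,q}}&\nu\text{ complex},\\[3ex]
\displaystyle\prod_{p<q}\Gamma_\C(s-p)^{h^{p,q}}\prod_{p=q}\Gamma_\R(s-p)^{h^{p,+}}\Gamma_\R(s-p+1)^{h^{p,-}}&\nu\text{ real}.
\end{cases}
\end{equation}
We take $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$ and $\Gamma_\R(s)=2^{-1/2}\pi^{-s/2}\Gamma(s/2)$. This is Deninger's normalization, which is the one in force in \cite{CC} (\cf \S5.3 there). The constants are dictated by the case of a point.

The proof in \cite{CC}, of which \cite{Troupel} is an expository account, is the only one known to us. It identifies $\har_*$ with a sum of real Deligne cohomology groups, quotes Beilinson's formula \cite{Bei} equating their dimensions with the orders of the poles of \eqref{serre}, and compares divisors. We show instead that a real class of type $(p,q)+(q,p)$ with $p\leq q$ gives one eigenvector of $\Theta$ in $\har_*(Y)$ for each of the eigenvalues $p,p-1,p-2,\dots$, and that a basis is obtained in this way. Each such string is one Gamma function. The simplifications are the following.

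$1)$~The definition of $\har_*$ involves a morphism of schemes $\Spec C^\infty(M,\C)\to Y$. In \cite[\S7]{CC} it is extracted from a projective limit of open subschemes of a Weil restriction. Here it comes from a partition of unity, in one paragraph.

$2)$~Algebraic and smooth periodic cyclic homology are compared by sending all the complexes involved to one \v Cech--de Rham complex, by one formula.

$3)$~The decomposition $\C=i^j\R\oplus i^{j+1}\R$ gives the eigenspaces of $\Theta$ and the involution needed at a real place. It replaces the passage through reduced and unreduced Deligne cohomology, Beilinson's formula, the comparison of divisors and the separate vanishing arguments.

We quote only foundational results: the facts (a)--(d) of Section \ref{sectforms} and Lerch's formula. No result of \cite{CC} is used, but several ideas are borrowed. The passage to differential forms, the long exact sequence of the cone and the use of $F^r\cap\overline{F^r}=0$ in degrees below $2r$ are shared with \cite{CC}. Lemma \ref{derham} and its consequence for schemes, which we reprove, go back to \cite{Connes,LQ,W2}. The linear algebra in Proposition \ref{complex} is of a kind familiar from the study of Deligne cohomology (\cf \cite{Bei,Schneider}). The spaces $G^w_j$ appearing there form the filtration $F^\bullet\cap\overline F{}^\bullet$, which was used for Gamma factors in \cite{Den2,Consani,CM}. The evaluation of Gamma factors by Lerch's formula is that of \cite{Den}.

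Section \ref{sectforms} reduces the cyclic complexes to differential forms. Section \ref{sectar} computes archimedean cyclic homology, first over $\C$ and then over $\R$. The determinants are evaluated in Section \ref{sectproof}, and the morphism of schemes is constructed in the Appendix.

\section{Cyclic homology and differential forms}\label{sectforms}

This section expresses the groups and maps from which $\har_*$ is built in terms of $H^*(M,\C)$. Cyclic complexes are graded homologically.

\subsection{The $\lambda$-decomposition}

Let $(C_*(R),b,B)$ be the normalized mixed complex of a commutative algebra $R$ over $\R$ or $\C$. For the Fr\'echet algebras
\[
A=C^\infty(M,\C),\qquad A_\R=C^\infty(M,\R),
\]
taken over $\C$ and $\R$ respectively, a hat indicates the use of completed projective tensor products. Chains are sent to differential forms by
\begin{equation}\label{eps}
\epsilon(a_0\otimes\dots\otimes a_m)=\frac1{m!}\,a_0\,da_1\wedge\dots\wedge da_m .
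\end{equation}
We use two standard facts.

\begin{itemize}
\item[(a)] The Eulerian idempotents of $\Q[S_m]$ give a natural splitting $C_m=\bigoplus_{p=0}^mC_m^{(p)}$, with $\Lambda(k)=k^p$ on $C_m^{(p)}$. The operator $b$ preserves the weight $p$, and $B$ raises it by one. One has $\epsilon b=0$ and $\epsilon B=d\epsilon$, and $\epsilon$ vanishes on $C_m^{(p)}$ for $p\neq m$ (\cite[\S\S2.3, 4.5, 4.6]{Loday}). By continuity the same holds for $\widehat C_*$.
\item[(b)] If $R$ is a smooth $\C$-algebra, $\epsilon$ identifies $H_m(C_*(R),b)$ with the module $\Omega^m$ of K\"ahler forms (Hochschild--Kostant--Rosenberg, \cite[Theorem 3.4.4]{Loday}). It likewise identifies $H_m(\widehat C_*(A),b)$ and $H_m(\widehat C_*(A_\R),b)$ with the spaces $\Omega^m$ of complex and of real smooth forms on $M$ (\cite[II, Lemmas 44, 45]{Connes}, \cite{Teleman}).
\end{itemize}

Let $u$ be a variable of degree $-2$ and weight $-1$. The parts of weight $r\in\Z$ of the periodic and negative cyclic complexes are
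\[
PC^{(r)}=\prod_{p\geq0}C_*^{(p)}u^{p-r},\qquad NC^{(r)}=\prod_{p\geq \max(r,0)}C_*^{(p)}u^{p-r},
\]
with differential $b+uB$. Their homology groups are $HP_n^{(r)}$ and $HN_n^{(r)}$. The quotient $PC^{(r)}/NC^{(r)}$ has homology $HC_{n-2}^{(r-1)}$ in degree $n$, and the quotient map induces the periodicity map $S$.

\begin{lem}\label{derham}
In each case of {\rm(b)}, the map $\epsilon$, extended by $u\mapsto1$, gives quasi-isomorphisms $PC^{(r)}\to(\Omega^*,d)$ and $NC^{(r)}\to(\Omega^{\geq r},d)$. They send chains of degree $n$ to forms of degree $2r-n$.
\end{lem}

\begin{proof}
By (a) these are maps of complexes, and $C_p^{(p)}u^{p-r}$ has degree $2r-p$. Filter source and target by the condition $p\geq N$. The graded pieces $(C_*^{(p)},b)\to\Omega^p$ are direct summands of the quasi-isomorphism (b). So $\epsilon$ is a quasi-isomorphism modulo each step of the filtration. Source and target are the inverse limits of these quotients under surjective maps, and the Milnor exact sequence concludes the proof.
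\end{proof}

\subsection{Algebraic and smooth periodic cyclic homology}

Two further standard facts allow one to pass from algebras to $Y$.

\begin{itemize}
\item[(c)] The complexes $PC^{(r)}(Z)$ and $NC^{(r)}(Z)$ of a quasi-compact separated scheme $Z$ over $\R$ or $\C$ are computed by the total alternating \v Cech complexes of $U\mapsto PC^{(r)}(\cO(U))$ and $U\mapsto NC^{(r)}(\cO(U))$, for any finite affine open cover. For $Z=\Spec R$, the restriction map $PC^{(r)}(R)\to PC^{(r)}(Z)$ is a quasi-isomorphism. This is Zariski descent (\cf \cite[Theorem 4.1]{WG}, \cite{W1,W2}). We always use these \v Cech models.
\item[(d)] For every $r\in\Z$, the inclusion of algebraic forms in smooth forms identifies $\mathbb H^w(Y,\Omega_Y^{\geq r})$ with $F^rH^w=\bigoplus_{p\geq r}H^{p,w-p}$. Moreover $\overline{H^{p,q}}=H^{q,p}$. This is GAGA \cite{GAGA} together with Hodge theory (\cf \cite[\S5]{Deligne}).
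\end{itemize}

Put $Z=\Spec A$, and view each point of $M$ as a $\C$-point of $Z$ by evaluation. By Lemma \ref{morphism} there is exactly one $\C$-morphism $\rho:Z\to Y$ which is the identity on $M$. It is therefore the morphism called $\pi_X$ in \cite{CC}. Fix a finite affine open cover $\cU$ of $Y$. As $Z$ is affine and $Y$ is separated, $\rho^{-1}\cU$ is an affine cover of $Z$. The map $\rho^*$ is by definition the composite, well defined up to homotopy,
\begin{equation}\label{zigzag}
PC^{(r)}(Y)\longrightarrow PC^{(r)}(Z)\stackrel{\sim}{\longleftarrow}PC^{(r)}(A)\longrightarrow\widehat{PC}{}^{(r)}(A).
\end{equation}

\begin{prop}\label{compare}
Let $n,r\in\Z$ and $w=2r-n$. Then $\epsilon$ identifies the diagram
\[
HN_n^{(r)}(Y)\longrightarrow HP_n^{(r)}(Y)\stackrel{\rho^*}{\longrightarrow}\widehat{HP}{}_n^{(r)}(A)\longleftarrow\widehat{HP}{}_n^{(r)}(A_\R)
\]
with the diagram $F^rH^w\subset H^w=H^w\supset H^w_\R$.
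\end{prop}

\begin{proof}
Let $E$ be the \v Cech--de Rham complex of smooth complex forms for the cover of $M$ given by $\cU$. Its cohomology is $H^*(M,\C)$. For an intersection $U$ of members of $\cU$, consider the homomorphisms
\[
\cO_Y(U)\longrightarrow\cO_Z(\rho^{-1}U)\longleftarrow A .
\]
Elements of all three rings define smooth functions on $U(\C)$. For the middle ring this holds because its elements are locally quotients of elements of $A$. Both homomorphisms preserve these functions, since $\rho$ is the identity on $M$. Formula \eqref{eps} therefore maps all four complexes in \eqref{zigzag} to $E$, compatibly with the three arrows. Hence $\epsilon\rho^*=\epsilon$ on homology.

By Lemma \ref{derham} for the finitely many rings $\cO_Y(U)$, and by (d), $\epsilon$ maps the first two groups of the statement isomorphically onto $F^rH^w$ and $H^w$. By Lemma \ref{derham} for $A$ and $A_\R$, it maps the last two isomorphically onto $H^w$ and $H^w_\R$.
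\end{proof}

\section{Archimedean cyclic homology and Hodge types}\label{sectar}

We now recall the definition of $\har_*$ and identify each of its components with a subspace of the real cohomology of $M$.

\subsection{Complex varieties}

\begin{defn}[{\cite[Definitions 4.6 and 5.1]{CC}}]\label{defar}
Let $P^{(r)}$ be the homotopy pullback of
\[
PC^{(r)}(Y)\xrightarrow{\ \rho^*\ }\widehat{PC}{}^{(r)}(A)\xleftarrow{(2\pi i)^r}\widehat{PC}{}^{(r)}(A_\R),
\]
and let $\tau:P^{(r)}\to PC^{(r)}(Y)$ be the projection. Put $\beta(x,y)=x-\tau(y)$ and
\[
\harj_n(Y)=H_{n+2}\Cone\Big(NC^{(j+1)}(Y)\oplus P^{(j+1)}\stackrel{\beta}{\longrightarrow}PC^{(j+1)}(Y)\Big).
\]
Then $\har_n(Y)=\prod_{j\in\Z}\harj_n(Y)$. On the factor of index $j$ one has $\Lambda(k)=k^j$, \ie $\Theta=j-n$.
\end{defn}

This is the definition of \cite{CC} written one weight at a time. The indices are arranged so that the inclusion of $PC^{(j+1)}(Y)$ in the cone induces a composite
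\begin{equation}\label{proj}
H^{2j-n}=HP^{(j+1)}_{n+2}(Y)\stackrel{S}{\longrightarrow}HC_n^{(j)}(Y)\longrightarrow\harj_n(Y).
\end{equation}
Here $S$ is onto, because $HN\to HP$ is injective by Proposition \ref{compare}. We introduce the real vector spaces
\[
G_j^w=H^w_\R\cap\bigoplus_{\substack{p+q=w\\ p,\,q\leq j}}H^{p,q}.
\]

\begin{prop}\label{complex}
Let $n\geq0$, $j\in\Z$ and $w=2j-n$. The map \eqref{proj} is onto, has kernel $F^{j+1}H^w+i^{j+1}H^w_\R$, and restricts to an isomorphism
\[
i^jG_j^w\stackrel{\sim}{\longrightarrow}\harj_n(Y).
\]
In particular only finitely many $j$ contribute to $\har_n(Y)$.
\end{prop}

\begin{proof}
Put $r=j+1$. By Proposition \ref{compare}, $\rho^*$ is a quasi-isomorphism. So the projection $P^{(r)}\to\widehat{PC}{}^{(r)}(A_\R)$ is one too, and $\tau$ induces on homology the inclusion $i^rH^*_\R\subset H^*$. The long exact sequence of the cone thus reads
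\[
F^rH^w\oplus i^rH^w_\R\stackrel{\beta}{\to}H^w\to\harj_n(Y)\to F^rH^{w+1}\oplus i^rH^{w+1}_\R\stackrel{\beta}{\to}H^{w+1}.
\]
A class $x\in F^rH^{w+1}\cap i^rH_\R^{w+1}$ satisfies $\bar x=\pm x$, so all its Hodge components have $p,q\geq r$. But $p+q=w+1=2r-n-1<2r$, so $x=0$. The last arrow is therefore injective, and
\[
\harj_n(Y)=H^w/(F^rH^w+i^rH^w_\R).
\]
Let $W=F^rH^w+\overline{F^rH^w}$, the sum of the $H^{p,q}\subset H^w$ with $\max(p,q)>j$. The other $H^{p,q}$ add up to $G^w_j\otimes_\R\C$. Hence
\[
H^w=W\oplus i^{j+1}G_j^w\oplus i^jG_j^w,\qquad H^w_\R=(W\cap H^w_\R)\oplus G^w_j .
\]
The space $F^rH^w+i^rH^w_\R$ contains $W$, because $x+(-1)^r\bar x\in i^rH^w_\R$ for every $x\in F^rH^w$. It therefore equals $W\oplus i^{j+1}G_j^w$, and $i^jG_j^w$ is a complement.
\end{proof}

\subsection{Real varieties}

Let $\nu$ be real, so that $Y=X_\nu\otimes_\R\C$, and take the cover $\cU$ defined over $\R$. Conjugation of the scalars gives an antilinear involution $\bar F_\infty$ of the rings $\cO_Y(U)$. It acts on $HP_*(Y)$ and $HC_*(Y)$ and commutes with $S$. For $n\geq0$ it descends to the quotient $\har_n(Y)$ of $HC_n(Y)$, as the next proof shows. By definition, $\har_n(X_\nu)$ is the fixed space of the resulting involution (\cite[Definition 5.6]{CC}).

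\begin{prop}\label{real}
Let $n\geq0$ and $w=2j-n$. The map $x\mapsto i^jx$, followed by \eqref{proj}, gives an isomorphism
\[
\{x\in G_j^w\mid F_\infty x=(-1)^jx\}\stackrel{\sim}{\longrightarrow}\harj_n(X_\nu).
\]
\end{prop}

\begin{proof}
For $g\in\cO_Y(U)$ one has $\bar F_\infty g=\overline{g\circ\sigma}$ as functions on $U(\C)$. By \eqref{eps}, $\bar F_\infty$ therefore acts on $HP_{n+2}^{(j+1)}(Y)=H^w$ by $x\mapsto\overline{F_\infty x}$. This map preserves $H^w_\R$ and each $H^{p,q}$, hence the kernel of \eqref{proj}. For $x\in G_j^w$ it sends $i^jx$ to $i^j(-1)^jF_\infty x$, which again lies in $i^jG^w_j$. Now apply Proposition \ref{complex}.
\end{proof}

\section{Proof of Theorem \ref{MT}}\label{sectproof}

Recall that the regularized determinant of a diagonalizable operator with positive eigenvalues $\mu$ is $\exp(-\zeta'(0))$, where $\zeta(z)$ is the analytic continuation of $\sum\mu^{-z}$. Multiplicities are counted over $\R$. Finitely many further eigenvalues, of any sign or zero, enter as ordinary factors, and the determinant is multiplicative in finite direct sums.

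For $x>0$, the Hurwitz function $\sum_{\ell\geq0}(x+\ell)^{-z}$ has value $\frac12-x$ at $z=0$. By Lerch's formula its derivative there is $\log(\Gamma(x)/\sqrt{2\pi})$ (\cite[\S13.21]{WW}). For $a>0$, the eigenvalues $a(x+\ell)$, $\ell\geq0$, thus have determinant
\[
a^{1/2-x}\sqrt{2\pi}/\Gamma(x).
\]
This is an entire function $f$ with $f(x)=ax\,f(x+1)$, so the formula remains valid for $x\leq0$. Taking $(a,x)=(\frac1{2\pi},s-p)$ and $(\frac1\pi,\frac{s-p}2)$ gives, for simple eigenvalues,
\begin{equation}\label{lerch}
\Det=
\begin{cases}
\Gamma_\C(s-p)^{-1}&\text{if $\Theta$ has spectrum }p,\ p-1,\ p-2,\dots,\\
\Gamma_\R(s-p)^{-1}&\text{if $\Theta$ has spectrum }p,\ p-2,\ p-4,\dots.
\end{cases}
\end{equation}

We prove the formula for each $w$ separately, which is the refined form noted in \cite[Remark 6.2]{CC}.

\begin{thm}\label{weight}
Let $\cH^w(X_\nu)$ be the direct sum of the $\harj_n(X_\nu)$ with $n\geq0$ and $2j-n=w$. Then
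\[
\Det|_{\cH^w(X_\nu)}=L_\nu(H^w(X),s)^{-1}.
\]
\end{thm}

\begin{proof}
For $p\leq q$ with $p+q=w$, put $V^{p,q}=H^w_\R\cap(H^{p,q}+H^{q,p})$. Then $G_j^w$ is the direct sum of the $V^{p,q}$ with $q\leq j$. Write $j=q+\ell$ with $\ell\geq0$. The degree $n=q-p+2\ell$ is then automatically nonnegative, and $j-n=p-\ell$. Proposition \ref{complex} gives
\begin{equation}\label{strings}
\cH^w(Y)\cong\bigoplus_{p\leq q}\ \bigoplus_{\ell\geq0}V^{p,q},\qquad\Theta=p-\ell\ \text{ on the $\ell$-th copy of }V^{p,q}.
\end{equation}

Let $\nu$ be complex, so that $X_\nu=Y$. By \eqref{lerch}, the copies of $V^{p,q}$ contribute $\Gamma_\C(s-p)^{-\dim V^{p,q}}$. The dimension is $h^{p,q}+h^{q,p}$ if $p<q$, and $h^{p,p}$ if $p=q$. The product of these contributions is the inverse of the first line of \eqref{serre}.

Let $\nu$ be real. By Proposition \ref{real}, the $\ell$-th copy of $V^{p,q}$ in \eqref{strings} is replaced by its subspace on which $F_\infty=(-1)^{q+\ell}$.

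If $p<q$, then $F_\infty$ has trace zero on $V^{p,q}$, since it exchanges $H^{p,q}$ and $H^{q,p}$. The subspace has dimension $h^{p,q}$ for every $\ell$, and the contribution is $\Gamma_\C(s-p)^{-h^{p,q}}$.

If $p=q$, the subspace has dimension $h^{p,+}$ for even $\ell$ and $h^{p,-}$ for odd $\ell$. The contribution is $\Gamma_\R(s-p)^{-h^{p,+}}\Gamma_\R(s-p+1)^{-h^{p,-}}$. Altogether we obtain the inverse of the second line of \eqref{serre}.
\end{proof}

The space $\cH^w(X_\nu)$ vanishes unless $0\leq w\leq2d$, and it lies in degrees $n\equiv w\pmod 2$. So $\har_{\rm even}(X_\nu)$ is the finite sum of the $\cH^w(X_\nu)$ with $w$ even, and $\har_{\rm odd}(X_\nu)$ is the sum of those with $w$ odd. The alternating product of the formulas of Theorem \ref{weight} is \eqref{main}. This proves Theorem \ref{MT}. \qed

\begin{rem}{\rm
Projectivity was used only through the separatedness of $Y$, the compactness of $M$ and fact (d). These hold for every smooth proper variety, with $H^{p,q}=F^p\cap\overline{F^q}$ (\cite[Proposition 5.3]{Deligne}). The definition of $\har_*$ and Theorem \ref{MT} therefore extend to smooth proper varieties, with the same proof.
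}\end{rem}

\section{Appendix: the morphism $\rho:\Spec C^\infty(M,\C)\to Y$}

We finish with the construction used in Section \ref{sectforms}. It is independent of the rest of the paper.

\begin{lem}\label{morphism}
There is a unique morphism of $\C$-schemes $\rho:\Spec A\to Y$ which, for every $x\in M$, sends evaluation at $x$ to the point $x$.
\end{lem}

\begin{proof}
For $f\in A$ let $M_f=\{x\in M\mid f(x)\neq0\}$. If $a\in A$ vanishes on $M_f$, then $af=0$. So $A[1/f]$ embeds in the ring of functions on $M_f$. It follows that two $\C$-morphisms $\Spec A[1/f]\to Y$ which agree on $M_f$ are equal: their equalizer is a closed subscheme because $Y$ is separated, and its ideal consists of functions vanishing on $M_f$. The case $f=1$ is the uniqueness.

For the existence, take a finite affine open cover $(U_\alpha)$ of $Y$ and a smooth partition of unity $(f_\alpha)$ with $\operatorname{supp}f_\alpha\subset U_\alpha(\C)$. For $g\in\cO_Y(U_\alpha)$, the function $f_\alpha g$ extends by zero to an element of $A$. So the restriction of $g$ to $M_{f_\alpha}$, which is $(f_\alpha g)/f_\alpha$, lies in $A[1/f_\alpha]$. Restriction of functions thus defines a morphism $\Spec A[1/f_\alpha]\to U_\alpha\subset Y$ which is the identity on $M_{f_\alpha}$. These morphisms agree on the overlaps $\Spec A[1/(f_\alpha f_{\alpha'})]$ by the first paragraph. Their domains cover $\Spec A$ because $\sum f_\alpha=1$, so they glue.
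\end{proof}

\end{document}
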